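\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}[theorem]{Assumptions List}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathbf B}
\newcommand{\dv}{\operatorname{div}_k}
\DeclareMathOperator*{\avg}{avg}

\title{A necessary and sufficient condition for the momentum of a randomly kicked Newtonian particle to be diffusive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A frictionless particle in $\R^d$ moves in a force field and receives random momentum kicks whose law depends on position and time. The kicks are nondegenerate and have bounded second moments. We assume that the mean force, averaged over balls of radius $r$, is $O(r^{-\alpha})$ for some $\alpha>1/3$, and we show that this threshold is sharp. We prove that the rescaled momentum converges to a Brownian motion if and only if the rescaled L\'evy exponent of the kicks converges weakly, as a function of time and position, to that of the Brownian motion. For periodic media this gives the theorem of Clark and Maes in every dimension, with no symmetry assumption and no regularity or higher moments for the kicks. It also covers arbitrary bounded potentials with bounded force, and stationary ergodic kick laws without any mixing rate.
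\end{abstract}

\section{Introduction}

A particle that is kicked at random and feels no friction heats up. After a time $T$ its momentum is of order $T^{1/2}$, and it crosses the features of the surrounding medium ever faster. One expects it to ignore the potential and to respond only to an average of the noise. Yet a residual force as small as $T^{-1/2}$ would change the limit. In one dimension such a bias could build up during the returns to low energy. In higher dimensions it could build up at any energy, by channeling or by repeated small deflections. We ask here for which media the expected picture is correct.

Clark and Maes \cite{CM} proved that the momentum converges to a Brownian motion for a periodic medium on the line. They require symmetric kicks, with differentiable densities and exponential tails, and a spatial reflection that preserves both the potential and the kick rates. The reflection is what cancels the drift at low energy. Clark and Dubois \cite{CD} used no reflection for a related model, a heavy particle in a homogeneous gas and a periodic potential. Clark \cite{C} found the limit law of the integrated force in that model, and remarked that the same techniques could be applied to the model of \cite{CM}. These arguments are one-dimensional and rely on recurrence of the motion modulo the period. For other aspects of noisy Newton equations in several dimensions, see \cite{AK,KST}.

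We remove the restrictions on the dimension, the symmetries and the shape of the kicks, and we replace periodicity by a condition that is necessary as well as sufficient. The structure that remains is the invariance of phase space volume, which holds because the law of a kick does not depend on the current momentum.

Several of our tools have known origins. The use of the Dirichlet form to bound additive functionals goes back to Kipnis and Varadhan \cite{KV}, and its Feynman--Kac form is standard in hydrodynamic limits \cite{KL}. Lemma~\ref{Xray} is a version of velocity averaging \cite{GLPS}. The argument of Section~\ref{SecEntropy} is adapted from the entropy method that Hao and Zhang \cite{HZ} and Loher, Mooney, Mouhot, Niebel, Silvestre and Zhu \cite{LMM} recently developed for kinetic diffusions with rough coefficients. We extend it to jumps that have only a second moment. The versions that we need are all proved below.

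Section~\ref{SecResult} describes the model and states the results. Section~\ref{SecDiv} bounds time integrals of momentum divergences, and Section~\ref{SecAvg} deduces local averaging estimates. The drift is treated in Section~\ref{SecDrift} and the entropy in Section~\ref{SecEntropy}. The proofs are completed in Section~\ref{SecMain}.

\section{Main result}\label{SecResult}

\subsection{Informal description}

The state of the particle is $Z_t=(X_t,K_t)\in\R^d\times\R^d$, $d\ge1$. Between kicks, $\dot X_t=K_t$ and $\dot K_t=F(t,X_t)$. At time $t$ and position $x$, the momentum jumps by $v$ at rate $j_{t,x}(dv)$. The phase space density obeys the linear Boltzmann equation
\begin{equation}\label{Boltz}
\partial_tf_t=-k\cdot\nabla_xf_t-F\cdot\nabla_kf_t+\int j_{t,x}(dv)\big(f_t(x,k-v)-f_t(x,k)\big).
\end{equation}
The mean force and the covariance of the kicks are
$$\beta(t,x)=F(t,x)+\int v\,j_{t,x}(dv),\qquad a(t,x)=\int vv^{\mathsf T}j_{t,x}(dv).$$
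We study $Z^T_s=(X^T_s,K^T_s)=(T^{-3/2}X_{sT},T^{-1/2}K_{sT})$ as $T\to\infty$. In these units the compensated kicks have the local L\'evy exponent
$$\psi^T_\eta(s,x)=T\int\Big(e^{i\eta\cdot v/\sqrt T}-1-\frac{i\eta\cdot v}{\sqrt T}\Big)\,j_{Ts,\,T^{3/2}x}(dv),\qquad \eta\in\R^d.$$
This function may oscillate in $(s,x)$ on all scales. Our result says that the particle sees exactly its weak limit.

\subsection{Strategy of proof}

Write
\begin{equation}\label{split}
K_t=K_0+M_t+\int_0^t\beta(s,X_s)\,ds,
\end{equation}
where $M$ is the martingale of compensated kicks. The basic estimate is that the time integral of a momentum divergence $\dv G$ is no larger than a martingale with bracket $\int|G|^2ds$, up to a factor $\sqrt{\log T}$. The logarithm is that of the phase space volume within reach of the particle.

For the drift, we construct a corrector $\phi$, one length scale at a time, such that $\beta$ is essentially $-\mathcal L\phi+\dv G$. Here $\mathcal L$ is the generator, and both $G$ and $\nabla_k\phi$ are small in mean square. This gains a power of $T$, which absorbs the logarithms.

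For the martingale, we must average $\psi^T_\eta$ along the path. The basic estimate does so on lengths up to $T^{3/2-c}$. On longer lengths no logarithm can be lost, since weak convergence comes with no rate. There we use an entropy bound that is uniform in $T$.

\subsection{Main theorem}

The force $F$ and the kernel $j$ are Borel. We take $F$ locally Lipschitz in $x$, locally uniformly in $t$. This serves only to make the motion between kicks a well-defined volume preserving flow.

\begin{assumptions}\label{List}
There are $\Lambda,\lambda,R_0>0$ and $\alpha>\frac13$ such that, for all $t\ge0$ and $x\in\R^d$:
\begin{enumerate}[I.]
\item $|F(t,x)|\le\Lambda$ and $\int(1+|v|^2)\,j_{t,x}(dv)\le\Lambda$.
\item $\int_{|v|\le R_0}vv^{\mathsf T}j_{t,x}(dv)\ge\lambda\,\mathrm{Id}$.
\item For $r\ge1$, the average of $\beta(t,\cdot)$ over the ball $B(x,r)$ has norm at most $\Lambda r^{-\alpha}$.
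\end{enumerate}
\end{assumptions}

Suppose that the kicks have mean zero and that $F=-\nabla V$. By the divergence theorem, (III) then holds if $|V(t,x)-V(t,y)|\le C(1+|x-y|)^{\vartheta}$ for some $\vartheta<\frac23$. In particular it holds for every bounded potential.

\begin{theorem}[Main result]\label{Main}
Assume List~\ref{List} and that $Z_0$ has a density. For a positive definite matrix $\Sigma$, the following are equivalent.
\begin{enumerate}[(a)]
\item As $T\to\infty$, $(X^T_s,K^T_s)_{s\ge0}$ converges in distribution in Skorokhod space to $(\int_0^s\B_u\,du,\B_s)_{s\ge0}$, where $\B$ is a Brownian motion with covariance $\Sigma$.
\item For each $\eta\in\R^d$, $\psi^T_\eta\to-\frac12\eta\cdot\Sigma\eta$ weak-$*$ in $L^\infty(\R^+\times\R^d)$.
\end{enumerate}
\end{theorem}

For every $R>0$, Taylor's formula gives
\begin{equation}\label{Taylor}
\big|\psi^T_\eta(s,x)+\tfrac12\eta\cdot a\eta\big|\le\Lambda|\eta|^3RT^{-1/2}+|\eta|^2\int_{|v|>R}|v|^2j(dv),
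\end{equation}
with $a$ and $j$ evaluated at $(Ts,T^{3/2}x)$. So if $|v|^2$ is uniformly integrable under the $j_{t,x}$, condition (b) says simply that $a(Ts,T^{3/2}x)\to\Sigma$ weak-$*$.

\begin{corollary}\label{Cor}
Let $Z_0$ have a density.
\begin{enumerate}
\item Let $F$ and $j$ be independent of $t$, periodic in $x$, and satisfy (I) and (II). Let $\bar\beta$ and $\Sigma$ be the averages of $\beta$ and $a$ over a period cell. Then (a) holds for $(X_t-\frac12\bar\beta t^2,\,K_t-\bar\beta t)$.
\item Let $(j_x)_{x\in\R^d}$ be a jointly measurable stationary ergodic random field, and let List~\ref{List} hold almost surely. Then (a) holds in almost every realization of the medium, with $\Sigma$ the expectation of $a(0)$.
\end{enumerate}
\end{corollary}

The main theorem of \cite{CM} is contained in the case $d=1$, $\bar\beta=0$ of part (1). Indeed, their lower bound on the variance and upper bound on the fourth moment imply (II).

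\begin{proposition}\label{Compl}\text{ }
\begin{enumerate}
\item Assume List~\ref{List}. If $F$ is uniformly Lipschitz in $x$ and every $j_{t,x}$ is absolutely continuous, then (b) implies (a) for every initial law.
\item With $\alpha=\frac13$ in (III), (b) does not imply (a), in any dimension. This is so even for a static potential and homogeneous symmetric kicks.
\end{enumerate}
\end{proposition}

For singular kick laws we do not treat singular initial data. Also, our bound on the drift is $T^{1/2-c}$ for some $c>0$. We do not obtain in this generality the order $T^{1/4}$ found in \cite{CD,C}.

\subsection{Conventions}

Until the proof of Theorem~\ref{Main}, we assume List~\ref{List}, that $f_0$ is bounded with compact support, and that $T$ is large. Positive constants $C,c$ depend only on $d$, $f_0$ and the constants of the list, and may change from line to line. We may take $\alpha\le\frac12$. Multiplying $X$ and $K$ by a common constant, we may also take $R_0=\frac1{10}$. For bounded $W(t,x,k)$, put
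$$\N(W)=\E\sup_{t\le T}\Big|\int_0^tW(s,Z_s)\,ds\Big|,\qquad
\|W\|_{R,\ell}^2=\sup_{t,x_0,k_0}\ \avg_{B(x_0,R)\times B(k_0,\ell)}|W(t,\cdot)|^2 .$$

The \emph{spectrum} of $W$ is the support of its Fourier transform at fixed $t$, with $(\xi,\eta)$ dual to $(x,k)$. The \emph{$k$-spectrum} is defined likewise at fixed $(t,x)$. We call $W$ \emph{band-limited} if its $k$-spectrum lies in $\{|\eta|\le10\}$. We use three standard facts.
\begin{enumerate}[(S1)]
\item If the $k$-spectrum lies in $\{|\eta|\le A\}$, then $\nabla_kW$ is the convolution of $W$ in $k$ with a kernel of $L^1$ norm at most $CA$. The same holds in $x$.
\item If it lies in $\{A/100\le|\eta|\le A\}$, then $W=\dv G$, where $G$ is the convolution of $W$ in $k$ with a kernel of $L^1$ norm at most $C/A$.
\item Spectra add under products, and the substitution $x\mapsto x+uk$ moves the spectrum by $(\xi,\eta)\mapsto(\xi,\eta+u\xi)$.
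\end{enumerate}
Such convolutions obey the same bounds in $\|\cdot\|_{R,\ell}$ as in $\|\cdot\|_\infty$.

Fix a real radial Schwartz function $\rho$ with $\hat\rho=1$ on $\{|\xi|\le\frac12\}$ and $\hat\rho=0$ on $\{|\xi|\ge1\}$. Let $P_r$ be convolution in $x$ with $\rho_r=r^{-d}\rho(\cdot/r)$, and let $Q_r=P_r-P_{2r}$. The multiplier of $Q_r$ is supported in $\{\frac1{4r}\le|\xi|\le\frac1r\}$. Since $\rho$ is a superposition of indicators of centered balls, (I) and (III) give
\begin{equation}\label{Pbeta}
\|P_r\beta\|_\infty\le C\min(1,r^{-\alpha}).
\end{equation}
By (I) we also have $\E|K_t-K_s|\le C|t-s|$ and $\E\sup_{t\le T}|Z_t|\le CT^2$.

\section{Time integrals of momentum divergences}\label{SecDiv}

The jump operator $J_tu=\int j_{t,x}(dv)(u(x,k+v)-u(x,k))$ is bounded on every $L^p(\R^{2d})$. Translation invariance of $dk$ gives $J_t^*1=0$ and
$$\mathcal E_t(u):=-\langle u,J_tu\rangle=\frac12\int dx\,dk\int j_{t,x}(dv)\big(u(x,k+v)-u(x,k)\big)^2 .$$
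No symmetry of $j$ is needed for this. As constants solve \eqref{Boltz} and the evolution preserves order, $f_t\le\|f_0\|_\infty$. For a vector field $G$, let $\Gamma_G$ be the convolution in $k$ of $|G|^2$ with $(1+|k|)^{-d-1}$.

\begin{lemma}\label{Static}
If $G$ is bounded and band-limited, then for all $t$ and all real $u\in L^2(\R^{2d})$,
$$\Big|\int u^2\dv G\Big|\le C\,\mathcal E_t(u)^{1/2}\Big(\int u^2\,\Gamma_G\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
Fix $(t,x)$. Let $j^0$ be the restriction of $j_{t,x}$ to $|v|\le R_0$, and let $a_0=\int vv^{\mathsf T}j^0(dv)$. Take a smooth $\chi$ equal to $1$ on $\{|\eta|\le10\}$ and supported in $\{|\eta|\le20\}$. On this support $|\eta\cdot v|\le2$, so by (II) the multipliers
$$m_v(\eta)=\chi(\eta)\,\frac{i\eta\cdot v}{e^{i\eta\cdot v}-1}\;a_0^{-1}v,\qquad |v|\le R_0,$$
have uniformly bounded derivatives of each order. Hence $\Phi_v=m_v(-i\nabla_k)\cdot G$ satisfies $|\Phi_v(k)|^2+|\Phi_v(k+v)|^2\le C\Gamma_G(k)$. Since $\int j^0(dv)(e^{i\eta\cdot v}-1)m_v(\eta)=i\eta\chi(\eta)$, we have $\dv G=\int j^0(dv)(\Phi_v(\cdot+v)-\Phi_v)$. Therefore
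$$\int dk\,u^2\dv G=\int j^0(dv)\int dk\,\Phi_v(k+v)\big(u(k)+u(k+v)\big)\big(u(k)-u(k+v)\big).$$
Integrate over $x$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{Div}
If $G$ is bounded and band-limited, then
$$\N(\dv G)\le C\|G\|_\infty\log T+C\big(\N(\Gamma_G)\log T\big)^{1/2}\le C\|G\|_\infty(T\log T)^{1/2}.$$
\end{proposition}

\begin{proof}
Normalize $\|G\|_\infty=1$, so that $|\dv G|\le C$. For $\theta\in(0,1]$, put $U_\pm=\pm\theta\dv G-C_1\theta^2\Gamma_G$. For a suitable $C_1$, Lemma~\ref{Static} gives $\int U_\pm u^2\le\mathcal E_t(u)$.

Let $u_t$ be the density of the measure $\E[\exp(\int_0^tU_\pm(s,Z_s)ds);Z_t\in dz]$. It solves \eqref{Boltz} with the additional term $U_\pm u_t$. After composition with the volume preserving flow, this is a linear differential equation in $L^2$ with bounded operators. Thus
$$\frac{d}{dt}\|u_t\|_2^2=2\int U_\pm u_t^2-2\mathcal E_t(u_t)\le0,
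\qquad\text{and so}\qquad \int_{|z|\le T^4}u_t\le CT^{4d}.$$
Let $\Xi\ge0$ be the maximum of $\int_0^nU_\pm(s,Z_s)ds$ over both signs and all integers $0\le n\le T$. Let $\Omega=\{\sup_{t\le T}|Z_t|\le T^4\}$. Then $\E[e^\Xi;\Omega]\le CT^{4d+1}$, so $\E[\Xi;\Omega]\le C\log T$ by Jensen's inequality. Also $\Xi\le CT$ and $\Pr[\Omega^c]\le CT^{-2}$. Hence $\E\,\Xi\le C\log T$, and
$$\N(\dv G)\le C+C\theta^{-1}\log T+C_1\theta\,\N(\Gamma_G).$$
Now optimize over $\theta\in(0,1]$.
\end{proof}

\section{Local averaging estimates}\label{SecAvg}

We begin with the fact that an oscillating function has a small average along most straight lines.

\begin{lemma}\label{Xray}
Let $|W(u,x)|\le1$, $0<r'\le r$, $\tau,\ell>0$ and $R\ge\tau\ell$. Then
$$A(x,k)=\frac1\tau\int_0^\tau\big((P_{r'}-P_r)W\big)(u,x+uk)\,du
\quad\text{satisfies}\quad \|A\|_{R,\ell}^2\le\frac{Cr}{\tau\ell}.$$
\end{lemma}

\begin{proof}
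We may assume $r\le\tau\ell$. Restricting $W(u,\cdot)$ to $B(x_0+uk_0,3R)$ changes $A$ by at most $Cr/R$ on $B(x_0,R)\times B(k_0,\ell)$. For the restricted function, Plancherel's theorem in the variable $\xi\cdot k$ gives
$$\int_{B(k_0,\ell)}dk\,\Big|\int_0^\tau e^{iu\xi\cdot k}\hat W(u,\xi)\,du\Big|^2\le\frac{C\ell^{d-1}}{|\xi|}\int_0^\tau|\hat W(u,\xi)|^2du .$$
The multiplier of $P_{r'}-P_r$ is bounded and vanishes for $|\xi|\le\frac1{2r}$. By Plancherel's theorem in $x$, the integral of $|A|^2$ over $\R^d\times B(k_0,\ell)$ is then at most $Cr\tau^{-1}\ell^{d-1}R^d$.
\end{proof}

Let $\omega(\tau)$ be the supremum of $\E|K_t-K_s|$ over $s,t\in[0,T]$ with $|t-s|\le\tau$.

\begin{lemma}\label{Position}
Let $W$ be band-limited, with $|W|\le1$.
\begin{enumerate}
\item If $R\le T^{-144d}$, then $\N(W-P_RW)\le C$.
\item If $\ell\ge1$, $1\le R\le T^2$, and the $k$-spectrum of $W$ lies in $\{|\eta|\le\frac1{8\ell}\}$, then
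$$\N(W-P_RW)\le C\log T\,\Big(\frac R\ell+\frac{T\,\omega(R/\ell)}{\ell}+\ell\,(T\log T)^{1/2}\Big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1). Let $r\le1$, and cut $[0,T]$ into blocks of length $\tau=r^{2/3}$. On the block starting at $t$, replace the path by a straight line. The time average of $Q_rW$ along the path then becomes $A(Z_t)$, where
$$A(x,k)=\frac1\tau\int_0^\tau Q_rW(t+u,x+uk,k)\,du .$$
By (S1), the expected error is at most $C(\tau^2/r+\tau)\le Cr^{1/3}$. On a ball of radius $r^{1/6}$ in $k$, freezing the last argument of $Q_rW$ costs $Cr^{1/6}$. Lemma~\ref{Xray} thus gives $\|A\|_{1,r^{1/6}}\le Cr^{1/12}$. Since $f_t$ is bounded,
$$\E|A(Z_t)|\le CD^{2d}r^{1/12}+CT^2/D\qquad\text{for all } D\ge1.$$
The choice $D=r^{-1/(48d)}$ yields $\N(Q_rW)\le CT^3r^{1/(48d)}$. Now sum over $r=2^{-n}R$, $n\ge1$. This is permitted because $P_rW\to W$ boundedly and almost everywhere as $r\to0$, and $Z_t$ has a density.

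Part (2). Let $r\le R$ and $\tau=r/\ell$, and put $W'(s,x,k)=Q_rW(s+\tau,x+\tau k,k)$. By (S1), for $s+\tau\le T$,
$$\E\big|Q_rW(s+\tau,Z_{s+\tau})-W'(s,Z_s)\big|\le C\omega(\tau)/\ell .$$
Hence $\N(Q_rW)\le C\tau+CT\omega(\tau)/\ell+\N(W')$. By (S3), the $k$-spectrum of $W'$ lies in $\{\frac1{8\ell}\le|\eta|\le\frac9{8\ell}\}$. By (S2) and Proposition~\ref{Div}, $\N(W')\le C\ell(T\log T)^{1/2}$. Sum over the $O(\log T)$ scales $r=2^{-n}R$ needed to reach $T^{-144d}$, and use Part (1) for the rest.
\end{proof}

From now on, $\|\cdot\|_*$ denotes $\|\cdot\|_{R,\ell}$ with $R=T^{3/8}$ and $\ell=T^{1/4}$.

\begin{corollary}\label{Occ}
If $W\ge0$ is bounded and band-limited, then
$$\N(W)\le CT\,\|W^{1/2}\|_*^2+C\|W\|_\infty T^{7/8}\log T.$$
\end{corollary}

\begin{proof}
Normalize $\|W\|_\infty=1$, and let $W_1$ be the convolution of $W$ in $k$ with $\rho_{8\ell}$. Then $W-W_1=\dv G$, where $G=\int dv\,\rho_{8\ell}(v)\,v\int_0^1W(k-sv)\,ds$ is band-limited and $|G|\le C\ell$. Proposition~\ref{Div} gives $\N(W-W_1)\le CT^{3/4}\log T$. Lemma~\ref{Position}(2), with $\omega(\tau)\le C\tau$, gives $\N(W_1-P_RW_1)\le CT^{7/8}\log T$. Finally $|P_RW_1|\le C\|W^{1/2}\|_*^2$.
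\end{proof}

\section{Bounding the momentum drift}\label{SecDrift}

\begin{theorem}\label{Drift}
There is $c>0$ such that $\N(\beta)\le CT^{1/2-c}$.
\end{theorem}

Fix a unit vector $e$. We construct a corrector for $e\cdot\beta$, working from the longest scale to the shortest.

\subsection{The corrector}

Let $r_0$ be the largest power of two below $T^{-144d}$, and $r_1$ the smallest one above $T^{3/2}$. In this section $r$ and $r'$ run over the powers of two in $[r_0,r_1)$. Put
$$\ell_r=\max(1,r^{1/3}),\qquad\tau_r=r/\ell_r\le\ell_r^2,\qquad\varepsilon_r=\min(1,r^{1/3-\alpha}),\qquad L=2^{21}.$$
By \eqref{Pbeta}, $\|Q_r\beta\|_\infty\le C\varepsilon_r/\ell_r$. Because $\alpha>\frac13$, we have $\sum_{r\ge1}\varepsilon_r\le C$. Write $r'\succ r$ for $r'\ge L\max(r,1)$. Define, by downward recursion in $r$,
\begin{align*}
q_r&=Q_r\beta\cdot\Big(e+\sum_{r'\succ r}\nabla_k\phi_{r'}\Big),\\
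\phi_r(t,x,k)&=\int_0^{2\tau_r}\min\Big(1,2-\frac u{\tau_r}\Big)\,q_r(t+u,x+uk,k)\,du,\\
\bar q_r(t,x,k)&=\frac1{\tau_r}\int_{\tau_r}^{2\tau_r}q_r(t+u,x+uk,k)\,du .
\end{align*}
The function $\phi_r$ is smooth in $(x,k)$. It and its $(x,k)$-derivatives are locally Lipschitz in $t$, and
\begin{equation}\label{transport}
(\partial_t+k\cdot\nabla_x)\phi_r=\bar q_r-q_r .
\end{equation}

\begin{lemma}\label{Corrector}\text{ }
\begin{enumerate}
\item The spectrum of $\phi_r$ lies in $\{|\xi|\le2/r,\ |\eta|\le5/\ell_r\}$. The $k$-spectrum of $\bar q_r$ lies in $\{\frac1{16\ell_r}\le|\eta|\le\frac5{\ell_r}\}$.
\item $\ell_r^{-1}\|\phi_r\|_\infty+\ell_r\|\bar q_r\|_\infty\le C\varepsilon_r$.
\item The numbers $z_r=\ell_r^{-1}\|\phi_r\|_*+\ell_r\|\bar q_r\|_*$ satisfy $\sum_rz_r\le CT^{-c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1). By induction and the choice of $L$, the spectrum of $\sum_{r'\succ r}\phi_{r'}$ lies in $\{|\xi|\le\frac1{8r},\ |\eta|\le\frac1{16\ell_r}\}$. So that of $q_r$ lies in $\{\frac1{8r}\le|\xi|\le\frac2r,\ |\eta|\le\frac1{16\ell_r}\}$. On this set $|\eta+u\xi|\le5/\ell_r$ for $0\le u\le2\tau_r$, and $|\eta+u\xi|\ge\frac1{16\ell_r}$ for $u\ge\tau_r$. Apply (S3).

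Part (2). Let $y_r=\ell_r\|q_r\|_\infty$. Since $\tau_r\le\ell_r^2$, the left side of (2) is at most $3y_r$. By (S1), $\|\nabla_k\phi_r\|_\infty\le Cy_r$. Hence
$$y_r\le C\varepsilon_r\Big(1+\sum_{r'\succ r}y_{r'}\Big).$$
Iteration gives $1+\sum_{r\ge1}y_r\le\prod_{r\ge1}(1+C\varepsilon_r)\le C$, and then $y_r\le C\varepsilon_r$ for every $r$.

Part (3). For $r>T^{1/8}$, Part (2) gives $z_r\le CT^{-c}$. Let $r\le T^{1/8}$, so that $2\tau_rT^{1/4}\le T^{3/8}$. Both $\phi_r/\tau_r$ and $\bar q_r$ are averages of $q_r$ along lines, with bounded weights depending on $u$. By Lemma~\ref{Xray}, the part $Q_r\beta\cdot e$ of $q_r$ contributes to $z_r$ at most
$$C\ell_r\big(\ell_rT^{-1/4}\big)^{1/2}\le CT^{-1/16}.$$
For $u\le2\tau_r$, the shear $x\mapsto x+uk$ maps each box in the definition of $\|\cdot\|_*$ into one with twice the radius in $x$. It is therefore bounded in that norm. Using this and (S1) for the rest of $q_r$, we get for all $r$
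$$z_r\le CT^{-c}+C\varepsilon_r\sum_{r'\succ r}z_{r'} .$$
The same iteration gives $\sum_{r\ge1}z_r\le CT^{-c}\log T$, and then $\sum_rz_r\le CT^{-c}\log^2T$.
\end{proof}

\subsection{Proof of Theorem~\ref{Drift}}

Let $\phi=\sum_r\phi_r$. The space-time generator acts on it as
$$\mathcal L\phi=(\partial_t+k\cdot\nabla_x+\beta\cdot\nabla_k)\phi+\dv G_J,\qquad
G_J=\int j_{t,x}(dv)\,v\int_0^1\big(\phi(k+sv)-\phi(k)\big)ds .$$
Put $\beta_r=P_{2r/L}\beta$ for $r\ge L$ and $\beta_r=\beta$ for $r<L$, so that $|\beta_r|\le C/\ell_r$. Telescoping the $Q_r$ gives
$$\sum_rq_r=e\cdot(P_{r_0}-P_{r_1})\beta+\sum_{r\ge L}(P_{r_0}\beta-\beta_r)\cdot\nabla_k\phi_r .$$
By (S2), $\bar q_r=\dv G_r$ with $\|G_r\|\le C\ell_r\|\bar q_r\|$, both in $\|\cdot\|_\infty$ and in $\|\cdot\|_*$. Also $\beta_r\cdot\nabla_k\phi_r=\dv(\phi_r\beta_r)$, because $\beta_r$ does not depend on $k$. With \eqref{transport} we obtain the exact identity
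\begin{equation}\label{identity}
e\cdot\beta=-\mathcal L\phi+\dv G+e\cdot P_{r_1}\beta+(\beta-P_{r_0}\beta)\cdot H,
\end{equation}
where
$$G=G_J+\sum_r(G_r+\phi_r\beta_r),\qquad H=e+\sum_{r\ge L}\nabla_k\phi_r .$$

We start with the last two terms. By \eqref{Pbeta}, $\N(P_{r_1}\beta)\le CT^{1-3\alpha/2}$, and $1-\frac{3\alpha}2<\frac12$. By Lemma~\ref{Corrector}, $H$ is band-limited and $|H|+|\nabla_xH|\le C$. Hence $(\beta-P_{r_0}\beta)\cdot H=(1-P_{r_0})(\beta\cdot H)+O(r_0)$, and this term contributes at most $C$ by Lemma~\ref{Position}(1).

For $s\in[0,1]$, let $\Delta_s=\int j_{t,x}(dv)|\phi(k+sv)-\phi(k)|^2$. We claim that
\begin{equation}\label{Delta}
\|\Delta_s^{1/2}\|_\infty\le C\log T,\qquad\|\Delta_s^{1/2}\|_*\le CT^{-c}.
\end{equation}
Lemma~\ref{Corrector} and (S1) give these two bounds for $\nabla_k\phi$, and the first claim follows from (I). For the second, let $\ell=T^{1/4}$. If $|v|\le\ell$, then at each fixed $(t,x)$,
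$$\int_{B(k_0,\ell)}|\phi(k+sv)-\phi(k)|^2dk\le|v|^2\int_{B(k_0,2\ell)}|\nabla_k\phi|^2dk .$$
If $|v|>\ell$, then by Lemma~\ref{Corrector}(2),
$$|\phi(k+sv)-\phi(k)|\le C\sum_{r\le T^{1/8}}\ell_r+C|v|\sum_{r>T^{1/8}}\varepsilon_r\le CT^{-c}|v| .$$
Integration against $j_{t,x}$ and over $x$ proves \eqref{Delta}.

Since $|G_J|^2\le\Lambda\int_0^1\Delta_s\,ds$, Lemma~\ref{Corrector} now shows that $\|G\|_\infty\le C\log T$ and $\|G\|_*\le CT^{-c}$. The $k$-spectra of $\phi$ and $G$ lie in $\{|\eta|\le5\}$, so $\Delta_1$ and $\Gamma_G$ are band-limited. Corollary~\ref{Occ} gives
$$\N(\Delta_1)+\N(\Gamma_G)\le CT^{1-c}.$$
By Proposition~\ref{Div}, $\N(\dv G)\le CT^{1/2-c}$. Finally, $\phi(t,Z_t)-\int_0^t\mathcal L\phi(s,Z_s)ds$ is a martingale with predictable bracket $\int_0^t\Delta_1(s,Z_s)ds$, and $\|\phi\|_\infty\le C\sum_r\ell_r\varepsilon_r\le CT^{1-3\alpha/2}$. Doob's inequality yields
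$$\N(\mathcal L\phi)\le2\|\phi\|_\infty+2\,\N(\Delta_1)^{1/2}\le CT^{1/2-c}.$$
All terms of \eqref{identity} are now bounded as required.\qed

\section{An entropy bound}\label{SecEntropy}

We pass to the rescaled variables and put $M^T_s=T^{-1/2}M_{sT}$. Let $\gamma$ be the standard Gaussian measure on $\R^{2d}$, and let $\mathrm{Ent}(Y)$ be the relative entropy of the law of $Y$ with respect to $\gamma$.

\begin{proposition}\label{Entropy}
There are random variables $Y_s$, $0\le s\le1$, depending on $T$, such that
$$\E|Y_s-Z^T_s|\le CT^{-c}\qquad\text{and}\qquad\int_0^1\mathrm{Ent}(Y_s)\,ds\le C .$$
\end{proposition}

Following \cite{HZ,LMM}, we smooth the law by a Gaussian kernel that shrinks as time passes, more slowly than the noise spreads. The additional ingredient for jumps is Lemma~\ref{Mixture} in the appendix.

\begin{proof}
Let $\tilde Z_s=(\int_0^sM^T_udu,M^T_s)$. By Theorem~\ref{Drift}, $\E|\tilde Z_s-Z^T_s|\le CT^{-c}$. Let $\nu_s(dv)$ be the random jump intensity of $M^T$, and put $a_s^\tau=\int_{|v|\le\sqrt\tau}vv^{\mathsf T}\nu_s(dv)$. Then
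$$\int|v|^2\nu_s(dv)\le\Lambda,\qquad a_s^\tau\ge\lambda\,\mathrm{Id}\quad\text{for }\tau\ge\tau_0:=1/T .$$
For $\theta\in[\lambda/8,\lambda/4]$, let $p_\tau$ be the centered Gaussian density on $\R^{2d}$ with covariance $\theta\mathsf C_\tau$, where
$$\mathsf C_\tau=\begin{pmatrix}\tau^3/3&-\tau^2/2\\-\tau^2/2&\tau\end{pmatrix}\otimes\mathrm{Id}.$$
It solves $\partial_\tau p=k\cdot\nabla_xp+\frac\theta2\Delta_kp$. Let $Y=\tilde Z_s+N$, where $N$ has density $p_\tau$ and is independent of the process. Denote the density of $Y$ by $g$, and set
$$h=\log g,\qquad S(s,\tau)=-\E h(Y),\qquad I=\E|\nabla_kh(Y)|^2,\qquad\bar a(y)=\E[a_s^\tau\mid Y=y].$$
We write $y+v$ for $y+(0,v)$.

\medskip\noindent\emph{Step 1: the entropy balance.} By Dynkin's formula,
$$(\partial_s-\partial_\tau)g=-k\cdot\nabla_xg-\frac\theta2\Delta_kg+\E\int\nu_s(dv)\big[p_\tau(\cdot-v)-p_\tau+v\cdot\nabla_kp_\tau\big](y-\tilde Z_s).$$
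The shear $x\mapsto x+\tau k$ removes the transport term and preserves entropy. The other terms are integrable against $1+|y|^2$, which dominates a multiple of $|h|$ by Jensen's inequality. Thus, along each line $s+\tau=t$,
\begin{equation}\label{balance}
(\partial_s-\partial_\tau)S=-\frac\theta2I-\E\int\nu_s(dv)\big[h(Y+v)-h(Y)-v\cdot\nabla_kh(Y)\big].
\end{equation}
The derivatives of $h$ and $\bar a$ are bounded by conditional moments of $N$ given $Y$, so they have all moments. We may therefore integrate by parts. For $\tau\ge\tau_0$,
$$\tfrac12\E\big[a_s^\tau:\nabla_k^2h(Y)\big]=-\tfrac12\int g\,\big(\nabla_kh\cdot\bar a\nabla_kh+\nabla_kh\cdot\dv\bar a\big)\le-\frac\lambda4I+C\,\E|\nabla_k\bar a(Y)|^2 .$$
Insert Lemma~\ref{Mixture}, with $\kappa=\lambda/(8\Lambda)$, into \eqref{balance}. The total coefficient of $I$ is $-\frac\theta2+\frac\lambda4-\frac\lambda8\ge0$. Hence
\begin{equation}\label{loss}
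(\partial_s-\partial_\tau)S\ge-C\,\E|\nabla_k\bar a(Y)|^2-C\,\E\int\nu_s(dv)\,m_\tau(v),
\end{equation}
where $m_\tau(v)=\min(|v|^3\tau^{-3/2},|v|\tau^{-1/2})$.

\medskip\noindent\emph{Step 2: the losses are integrable in $\tau$.} Fix $s$. Since $\int_0^\infty m_\tau(v)\,d\tau=4|v|^2$, the last term of \eqref{loss} has a bounded integral.

For the other term, let $N_{\mathsf C}$ be an independent centered Gaussian with covariance $\mathsf C$. Using the Hilbert--Schmidt norm, put
$$\Psi(\tau,\mathsf C)=\E\big|\E[a_s^\tau\mid\tilde Z_s+N_{\mathsf C}]\big|^2\in[0,\Lambda^2],\qquad\mu(\tau)=2\Lambda\,\E\operatorname{tr}a_s^\tau .$$
By Jensen's inequality, $\Psi$ is nonincreasing in $\mathsf C$. Since $a_s^\tau$ is nondecreasing in $\tau$, we also have $|\Psi(\tau,\mathsf C)-\Psi(\tau',\mathsf C)|\le|\mu(\tau)-\mu(\tau')|$. Both $g$ and $g\bar a$ solve the heat equation $\partial_\theta=\frac12\mathsf C_\tau:\nabla^2$, so
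$$-\partial_\theta\Psi(\tau,\theta\mathsf C_\tau)=\sum_{m,n}\int g\,\nabla\bar a_{mn}\cdot\mathsf C_\tau\nabla\bar a_{mn}\ge\frac\tau4\,\E|\nabla_k\bar a(Y)|^2 .$$
Let $\mathsf D_\tau=\operatorname{diag}(\tau^3,\tau)\otimes\mathrm{Id}$. There is $b=b(\lambda)>1$ with $\mathsf D_{\tau/b}\le\theta\mathsf C_\tau\le\mathsf D_{b\tau}$. In terms of the bounded function $\Upsilon(\tau)=\Psi(\tau,\mathsf D_\tau)-\mu(\tau)$, we get
$$\frac\tau4\int_{\lambda/8}^{\lambda/4}\E|\nabla_k\bar a(Y)|^2d\theta\le\Psi(\tau,\mathsf D_{\tau/b})-\Psi(\tau,\mathsf D_{b\tau})\le\Upsilon(\tau/b)-\Upsilon(b\tau).$$
The integral of the right side against $d\tau/\tau$ telescopes, and is at most $4\|\Upsilon\|_\infty\log b$ over any interval.

\medskip\noindent\emph{Step 3.} We have $S(0,t)=2d\log t+O(1)$. Integrate \eqref{loss} from $(s,\tau)=(0,t)$ to $(t-\tau_0,\tau_0)$, then over $t\in[\tau_0,1+\tau_0]$, and then over $\theta$. By Step 2 and Fubini's theorem, there is a $\theta$ for which $\int_0^1S(s,\tau_0)\,ds\ge-C$. Take $Y_s=\tilde Z_s+N$ with this $\theta$ and with $\tau=\tau_0$. Then $\E|N|\le CT^{-1/2}$, $\E|Y_s|^2\le C$, and $\mathrm{Ent}(Y_s)=-S(s,\tau_0)+\frac12\E|Y_s|^2+d\log2\pi$.
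\end{proof}

\section{Proof of main results}\label{SecMain}

Write $\N^T(W)=\E\sup_{s\le1}|\int_0^sW(u,Z^T_u)\,du|$. The previous sections combine into the following estimate.

\begin{proposition}\label{Replace}
For $0<\delta\le\frac12$,
$$\limsup_{T\to\infty}\ \sup_W\ \N^T(W-P_\delta W)\le\frac C{\log(1/\delta)},$$
where the supremum is over all Borel functions $W(s,x)$ with $|W|\le1$.
\end{proposition}

\begin{proof}
By Theorem~\ref{Drift} and Proposition~\ref{Entropy}, there is $c_0\in(0,\frac12)$ such that, for $s,u\in[0,1]$,
\begin{equation}\label{modulus}
\E|K^T_s-K^T_u|\le C\big(|s-u|^{1/2}+T^{-c_0}\big),\qquad\E|Z^T_s-Y_s|\le CT^{-c_0}.
\end{equation}
Let $\delta_i=\delta^{(9/8)^i}$, and let $n$ be the first index with $\delta_n\le T^{-c_0/3}$. For large $T$ we have $\delta_n\ge T^{-c_0/2}$. Apply Lemma~\ref{Position}(2) in the original variables, with $R=\delta_nT^{3/2}$ and $\ell=\delta_n^{1/5}T^{1/2}$. Bounding $\omega$ by \eqref{modulus}, we find
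$$\N^T(W-P_{\delta_n}W)\le C\delta_n^{1/5}\log^2T\longrightarrow0 .$$

For $i<n$, put $r=\delta_i$, $r'=\delta_{i+1}$, $\tau=r^{7/8}$, $W_i=(P_{r'}-P_r)W$ and
$$A(s,x,k)=\frac1\tau\int_0^\tau W_i(s+u,x+uk)\,du .$$
Both $W_i$ and $A$ are bounded by $C$ and are $C/r'$-Lipschitz in $(x,k)$. Shift time by $u\le\tau$ and compare the path with a straight line. By \eqref{modulus},
$$\N^T(W_i-A)\le C\tau+C\tau\big(\tau^{1/2}+T^{-c_0}\big)/r'\le Cr^{3/16},\qquad\E|A(s,Z^T_s)-A(s,Y_s)|\le Cr .$$
Lemma~\ref{Xray} gives $\|A\|_{1,1}\le Cr^{1/16}$, hence $\int|A(s,\cdot)|\,d\gamma\le Cr^{1/16}$. As $A$ is bounded, $\int e^{b|A(s,\cdot)|}d\gamma\le C$ for $b=c\log(1/r)$ with $c$ small. The entropy inequality now gives
$$\E|A(s,Y_s)|\le b^{-1}\big(\mathrm{Ent}(Y_s)+C\big).$$
Thus $\N^T(W_i)\le C/\log(1/\delta_i)=C(8/9)^i/\log(1/\delta)$. Sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
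Replacing $T$ by its multiples, it suffices to consider $s\in[0,1]$ in both (a) and (b). Any initial density is an $L^1$ limit of bounded compactly supported ones, and the laws of the paths then converge in total variation. So, for any initial density, $K^T-M^T\to0$ uniformly in probability, and the left side in Proposition~\ref{Replace} tends to zero with $\delta$.

The predictable bracket of $M^T$ is uniformly Lipschitz. By Aldous' criterion $M^T$ is tight, and hence $X^T$ is tight in $C([0,1];\R^d)$. Fix $\eta$. Since $|\psi^T_\eta|\le\Lambda|\eta|^2/2$, the process
\begin{equation}\label{expmart}
\exp\big(i\eta\cdot M^T_s-A^T_s\big),\qquad A^T_s=\int_0^s\psi^T_\eta(u,X^T_u)\,du,
\end{equation}
is a uniformly bounded martingale.

Suppose that $\psi^T_\eta\to\psi$ weak-$*$ along a sequence of values of $T$. Let $s$ range over $[0,1]$ and $x(\cdot)$ over a compact set of continuous paths. The functions $(u,y)\mapsto1_{[0,s]}(u)\rho_\delta(x(u)-y)$ then form a compact subset of $L^1$, on which weak-$*$ convergence is uniform. Together with Proposition~\ref{Replace}, this gives
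\begin{equation}\label{key}
\lim_{\delta\to0}\ \limsup_{T\to\infty}\ \E\sup_{s\le1}\Big|A^T_s-\int_0^sP_\delta\psi(u,X^T_u)\,du\Big|=0
\end{equation}
along that sequence.

Assume (b). By \eqref{key}, $A^T_s\to-\frac s2\eta\cdot\Sigma\eta$ in probability. By \eqref{expmart}, the conditional characteristic function of $M^T_s-M^T_u$ given the past at time $u$ converges in $L^1$ to $\exp(-\frac{s-u}2\eta\cdot\Sigma\eta)$. So the finite-dimensional distributions of $M^T$ converge to those of $\B$, and (a) follows by tightness.

Assume (a), and let $\psi$ be the weak-$*$ limit of $\psi^T_\eta$ along some sequence. For $u>0$, the variable $\mathbf X_u=\int_0^u\B_s\,ds$ has a strictly positive density. Since $P_\delta\psi\to\psi$ boundedly and almost everywhere, \eqref{key} shows that $(M^T,A^T)$ converges in distribution to $(\B,A)$, where $A_s=\int_0^s\psi(u,\mathbf X_u)\,du$. Thus $\exp(i\eta\cdot\B_s-A_s)$ is a martingale in the filtration of $\B$. By It\^o's formula, $\psi(u,\mathbf X_u)=-\frac12\eta\cdot\Sigma\eta$ for almost every $u$, almost surely. Positivity of the density gives $\psi=-\frac12\eta\cdot\Sigma\eta$ almost everywhere. Bounded sets of $L^\infty$ are weak-$*$ sequentially precompact, so (b) follows.
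\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
Part (1). The recentered process is again of the form \eqref{Boltz}, with force $F(x+\frac12\bar\beta t^2)-\bar\beta$ and kernel $j_{x+\bar\beta t^2/2}$. Its mean force is bounded and periodic in $x$ with average zero, so (III) holds with $\alpha=1$. The functions $\psi^T_\eta(s,\cdot)$ are uniformly bounded and periodic, with periods tending to zero. Their cell averages do not depend on $s$, and tend to $-\frac12\eta\cdot\Sigma\eta$ by dominated convergence. This is (b).

Part (2). By the ergodic theorem \cite[Theorem 7.2]{JKO}, if $w$ is a bounded stationary ergodic field, then almost surely $w(L\,\cdot)$ converges weak-$*$ to the expectation of $w(0)$ as $L\to\infty$. Apply this to $a$ and to $\int_{|v|>R}|v|^2j_x(dv)$ for integer $R$. Letting $T\to\infty$ and then $R\to\infty$ in \eqref{Taylor} gives (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Compl}]
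Part (1). By (I) and (II), the total kick rate is bounded above and below. So in any time interval of a fixed small length, exactly two kicks occur with probability at least $c>0$, whatever the starting state. Call their times $s_1<s_2$ and their values $v_1,v_2$. If the interval is short enough, $v_1\mapsto X_{s_2}/(s_2-s_1)$ differs from the identity by a $\frac12$-Lipschitz map. Then $(v_1,v_2)\mapsto Z_{s_2}$ is bi-Lipschitz, and this event contributes an absolutely continuous measure.

Absolute continuity is preserved by the dynamics, so the singular part of the law of $Z_t$ has mass tending to zero. Restart at a large time $t$ from the absolutely continuous part. The time-shifted medium still satisfies List~\ref{List} and (b), so Theorem~\ref{Main} applies. Now let $t\to\infty$.

Part (2). Take kicks $\pm e_1,\dots,\pm e_d$, each at rate one, and the gradient force $F(x)=(1+x_1^2)^{-1/6}e_1$. Then (I), (II) and (b) hold, and (III) holds with $\alpha=\frac13$. By \eqref{split},
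$$e_1\cdot\big(K^T_1-K^T_0-M^T_1\big)=\int_0^1\big(T^{-3}+(e_1\cdot X^T_s)^2\big)^{-1/6}ds\ge\Big(1+\sup_{s\le1}|X^T_s|^2\Big)^{-1/6}.$$
Suppose that (a) held. In a joint subsequential limit, the left side would be the difference of two centered Gaussian variables and would have mean zero. The right side would be strictly positive, which is a contradiction.
\end{proof}

\appendix
\section{A lemma on Gaussian mixtures}

We keep the notation of Section~\ref{SecEntropy}. The only properties used are that $Y=\tilde Z_s+N$ with $N$ independent, and that $p_\tau$ is, at fixed $x$, a Gaussian function of $k$ with variance $\ell^2=\theta\tau/4$.

\begin{lemma}\label{Mixture}
There is a function $\Theta\ge0$ with $\E\,\Theta(Y)\le I$ such that, for all $\kappa>0$, $y\in\R^{2d}$ and $v\in\R^d$,
$$h(y+v)-h(y)-v\cdot\nabla_kh(y)\le\tfrac12\,1_{|v|\le\sqrt\tau}\;v\cdot\nabla_k^2h(y)\,v+C_\kappa m_\tau(v)+\kappa|v|^2\Theta(y).$$
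The constant $C_\kappa$ depends only on $\kappa$, $\lambda$ and $d$.
\end{lemma}

\begin{proof}
Let $\varphi=\sqrt g$, so that $\int|\nabla_k\varphi|^2=I/4$. Let $\mathcal M$ be the Hardy--Littlewood maximal function of $|\nabla_k\varphi|$ in the variable $k$. Let $\gamma_\ell$ be the centered Gaussian measure on $\R^d$ with covariance $\ell^2\,\mathrm{Id}$, and put
$$\Theta_0(y)=\frac1{g(y)}\Big(\mathcal M(y)^2+\frac1\tau\int\big(\varphi(y+w)-\varphi(y)\big)^2\gamma_\ell(dw)\Big).$$
The maximal inequality and the bound $\|\varphi(\cdot+w)-\varphi\|_2\le|w|\,\|\nabla_k\varphi\|_2$ give $\E\,\Theta_0(Y)\le CI$. As $\kappa$ is arbitrary, it suffices to prove the inequality with $C\kappa\Theta_0$ in place of $\kappa\Theta$.

With $\zeta=\ell\,\nabla_k\log p_\tau(N)$, we have
\begin{equation}\label{cgf}
h(y+v)-h(y)=-\frac{|v|^2}{2\ell^2}+\log\E\big[e^{v\cdot\zeta/\ell}\,\big|\,Y=y\big].
\end{equation}

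\noindent Case $|v|\le\sqrt\tau$. Here $|v|/\ell\le C$. On a bounded set, the third derivatives of the conditional cumulant generating function of $\zeta$ are at most $C\,\E[e^{C|\zeta|}\mid Y=y]$. Indeed, they are third cumulants of tilted laws, whose normalizations are bounded below by Jensen's inequality. Now $e^{C|\zeta|}\le C_\kappa+\kappa e^{|\zeta|^2/4}$, and a Gaussian integration gives
$$\E\big[e^{|\zeta|^2/4}\,\big|\,Y=y\big]=\frac{2^{d/2}}{g(y)}\int g(y+w)\,\gamma_\ell(dw)\le C\big(1+\tau\Theta_0(y)\big).$$
The second-order Taylor remainder of $h$ is therefore at most $|v|^3\tau^{-3/2}(C_\kappa+C\kappa\tau\Theta_0)$, which suffices.

\medskip\noindent Case $|v|>\sqrt\tau$. By \eqref{cgf}, $\nabla_k^2h\ge-\ell^{-2}\,\mathrm{Id}$. So $h$ exceeds its average over a $k$-ball of radius $\sqrt\tau$ by at most $C$ at the center. By Jensen's inequality,
$$\varphi(y+v)\le C\avg_{|w|\le\sqrt\tau}\varphi(y+v+w)\le C\Big(\frac{|v|}{\sqrt\tau}\Big)^{d}\avg_{|w|\le2|v|}\varphi(y+w)\le C\Big(\frac{|v|}{\sqrt\tau}\Big)^{d}\big(\varphi(y)+2|v|\mathcal M(y)\big).$$
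Take logarithms, and use $|\nabla_kh|\le2\mathcal M/\varphi$. This gives
$$h(y+v)-h(y)-v\cdot\nabla_kh(y)\le C+2d\log\frac{|v|}{\sqrt\tau}+6|v|\frac{\mathcal M(y)}{\varphi(y)}\le C_\kappa\frac{|v|}{\sqrt\tau}+\kappa|v|^2\Theta_0(y).\qedhere$$
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} S. Albeverio, A. Klar: Longtime behaviour of stochastic Hamiltonian systems: the multidimensional case. Potential Anal. 12 (2000), 281--297.
\bibitem{C} J. Clark: A limit theorem to a time-fractional diffusion. arXiv:1110.0710.
\bibitem{CD} J. Clark, L. Dubois: A Brownian particle in a microscopic periodic potential. arXiv:1110.0688.
\bibitem{CM} J. Clark, C. Maes: Diffusive behavior for randomly kicked Newtonian particles in a spatially periodic medium. Commun. Math. Phys. 301 (2011), 229--283. arXiv:0910.0984.
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis: Regularity of the moments of the solution of a transport equation. J. Funct. Anal. 76 (1988), 110--125.
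\bibitem{HZ} Z. Hao, X. Zhang: Harnack estimates for nondivergence kinetic equations. arXiv:2609.15534.
\bibitem{JKO} V. V. Jikov, S. M. Kozlov, O. A. Oleinik: Homogenization of Differential Operators and Integral Functionals. Springer, 1994.
\bibitem{KL} C. Kipnis, C. Landim: Scaling Limits of Interacting Particle Systems. Springer, 1999.
\bibitem{KV} C. Kipnis, S. R. S. Varadhan: Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. Commun. Math. Phys. 104 (1986), 1--19.
\bibitem{KST} V. N. Kolokol'tsov, R. L. Schilling, A. E. Tyukov: Transience and non-explosion of certain stochastic Newtonian systems. Electron. J. Probab. 7 (2002), no. 19.
\bibitem{LMM} A. Loher, C. Mooney, C. Mouhot, L. Niebel, L. Silvestre, Y. Zhu: An Aleksandrov estimate for kinetic equations with rough coefficients. arXiv:2610.13921.
\end{thebibliography}

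\end{document}
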